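\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}

\title{The extremal number of simplicial cycles and M\"obius strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tomon proved that every $n$-vertex $3$-uniform hypergraph with $n^{2+\alpha}$ edges contains a triangulated M\"obius strip on $O(\frac1\alpha\log\frac1\alpha)$ vertices. Random hypergraphs show that $\Omega(1/\alpha)$ vertices may be needed, which left open whether the logarithmic factor is necessary.

We show that it is not. More generally, for every $r\ge3$ and every large $\ell$, even or odd, the extremal number of $r$-uniform simplicial cycles of length $\ell$ is $n^{r-1+\Theta(1/\ell)}$. We also determine, up to an absolute constant, the size of the smallest triangulation of any given surface with boundary that is forced by $n^{2+\alpha}$ edges. The proof combines homomorphism counting with an idea of Brada\v{c}, Methuku and Sudakov: robust connectivity should be established on \emph{almost all} of an auxiliary graph, so that its odd cycles are not lost.
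\end{abstract}

\section{Introduction}

A basic question in extremal combinatorics is how many edges force a cycle of a given length. Write $\ex(n,\mathcal F)$ for the largest number of edges in an $n$-vertex graph or hypergraph containing no member of $\mathcal F$. For even $\ell$, the theorem of Bondy and Simonovits~\cite{BS} and a random construction give $\ex(n,C_\ell)=n^{1+\Theta(1/\ell)}$. In this paper we prove the corresponding statement for cycles in simplicial complexes.

An $r$-uniform hypergraph, or \emph{$r$-graph}, can be viewed as a simplicial complex of dimension $r-1$. Extremal problems from this point of view go back to Brown, Erd\H{o}s and S\'os~\cite{BES}, who showed that the extremal number of triangulated $2$-spheres is $\Theta(n^{5/2})$. The same holds for every closed surface, by work of Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} and of Sankar~\cite{Sankar}. Cycles appear much earlier. The best known example is the \emph{tight cycle}, whose edges are the sets of $r$ consecutive vertices in a cyclic order. Improving a result of Sudakov and Tomon~\cite{ST}, Letzter~\cite{Letzter} showed that $O(n^{r-1}\log^5n)$ edges force a tight cycle of some length. Conlon (see~\cite{MPS}) asked whether $n^{r-1+O(1/\ell)}$ edges force one of length $\ell$ whenever $r$ divides $\ell$.

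We study the topological version of this question. Call a set of $r-1$ vertices a \emph{face}. A \emph{simplicial path} of length $b$ is a sequence of faces $f_0,\dots,f_b$ in which $f_j$ arises from $f_{j-1}$ by exchanging one vertex for a vertex outside $f_0\cup\dots\cup f_{j-1}$. Its edges are the sets $f_{j-1}\cup f_j$, and its \emph{ends} are $f_0$ and $f_b$. A \emph{simplicial cycle} is obtained by joining each two of three pairwise disjoint faces by a simplicial path, so that any two of the paths meet only in their common end. Its \emph{length} is its number of edges, which equals its number of vertices. (Using three faces rather than two excludes some degenerate examples, and only makes our upper bound stronger.) Let $\mathcal S^r_\ell$ be the family of $r$-uniform simplicial cycles of length $\ell$. For $\ell\ge3(r-1)$ it contains the tight cycle. For $r=3$, each of its members is a triangulation of the cylinder or of the M\"obius strip.

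Tomon~\cite{Tomon} proved that $n^{2+\alpha}$ edges in a $3$-graph force triangulations of both the cylinder and the M\"obius strip with $O(\frac1\alpha\log\frac1\alpha)$ vertices, and he obtained analogous results for larger $r$. In terms of the length, these are upper bounds of the form $n^{r-1+O(\log\ell/\ell)}$, whereas the lower bound is $n^{r-1+\Omega(1/\ell)}$. To our knowledge this gap has remained open. We close it for every uniformity and both parities. Let $\partial H$ denote the set of faces contained in an edge of $H$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a constant $C$ with the following property. For every $\ell\ge16r^2$ there is an $r$-partite simplicial cycle $S^r_\ell$ of length $\ell$ that is contained in every non-empty $r$-graph $H$ with
\[
e(H)\ge C\ell^4\,|\partial H|^{1+36r/\ell}.
\]
The $3$-graph $S^3_\ell$ is a cylinder if $\ell$ is even and a M\"obius strip if $\ell$ is odd.
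\end{theorem}

Since $|\partial H|\le n^{r-1}$, for fixed $r$ and $\ell\ge16r^2$ we obtain
\[
\Omega\big(n^{r-1+\frac{r-1}{\ell-1}}\big)\le\ex(n,\mathcal S^r_\ell)\le\ex(n,S^r_\ell)\le O\big(n^{r-1+\frac{36r^2}{\ell}}\big).
\]
The lower bound is the usual deletion argument. A random $r$-graph of density $q$ has $\Theta(n^rq)$ edges and $O(n^\ell q^\ell)$ copies of members of $\mathcal S^r_\ell$ in expectation. Take $q=cn^{-1+(r-1)/(\ell-1)}$ with $c$ small, and delete an edge from each copy.

The same method applies to all surfaces with boundary, and it also gives the correct dependence on the surface.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a compact connected surface with non-empty boundary, other than the disc, and let $h=1-\chi(\Sigma)$. Let $0<\alpha<1$ and let $n$ be sufficiently large. Every $n$-vertex $3$-graph with at least $n^{2+\alpha}$ edges contains a triangulation of $\Sigma$ with at most $80h/\alpha$ triangles. Some such $3$-graph contains none with at most $2h/\alpha$ triangles.
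\end{theorem}

Tomon also proved that a properly edge-coloured graph with $n^{1+\alpha}$ edges contains a rainbow subdivision of $K_t$ with paths of length $O(\frac1\alpha\log\frac1\alpha)$. Here \emph{rainbow} means that all edges have different colours. Without colours, length $O(1/\alpha)$ suffices by a theorem of Jiang and Seiver~\cite{JS}. We remove the logarithm from the rainbow result as well.

\begin{theorem}\label{thm:rainbow}
For every $t\ge3$ and every even $L\ge12$ there is a constant $C$ such that every properly edge-coloured $n$-vertex graph with at least $Cn^{1+8/L}$ edges contains a rainbow subdivision of $K_t$ in which every path has length $L$.
\end{theorem}

\textbf{Related results.} Two methods have been used to find simplicial cycles. The first is the homomorphism counting method of Janzer~\cite{Janzer}, which Kupavskii, Polyanskii, Tomon and Zakharov~\cite{KPTZ} applied to cylinders. It relies on the Cauchy--Schwarz inequality and produces only even cycles in an auxiliary graph, whereas a M\"obius strip corresponds to an odd one. The second, used by Tomon~\cite{Tomon}, is to pass to an expander. This can handle odd cycles, but the logarithmic loss is built into the rate of expansion, as we explain in Section~\ref{sec:overview}.

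Brada\v{c}, Methuku and Sudakov~\cite{BMS} faced a parity problem of the same kind when they solved Erd\H{o}s's problem on cycles with all diagonals. A well-connected subgraph of their auxiliary graph could be bipartite, so they found one that is \emph{almost spanning} and therefore still far from bipartite. We adopt this strategy. Their almost-spanning subgraph is an expander, which gives paths of logarithmic length. We need paths of bounded length, and we obtain our almost-spanning subgraph by applying Janzer's method to the edges that would have to be discarded. Statements saying that almost every edge of a graph has robustly connected ends, with no control on the length, also appear in~\cite{KPTZ,Sankar}.

\textbf{Notation.} We write $[r]=\{1,\dots,r\}$. The \emph{degree} $d(f)$ of a face $f$ is the number of edges containing it. The parts of an $r$-partite $r$-graph are $V_1,\dots,V_r$, with indices taken modulo $r$. A face in $\partial H$ has \emph{type} $i$ if it is disjoint from $V_i$.

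\textbf{Organisation of the paper.} Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:counting} contains the counting lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, with the main lemma in Section~\ref{sec:mainlemma}. Theorems~\ref{thm:surface} and~\ref{thm:rainbow} are proved in Section~\ref{sec:further}. We finish with open problems in Section~\ref{sec:concluding}.

\section{Overview of the proof}\label{sec:overview}

Let $r=3$, and let $H$ have $n^{2+\alpha}$ edges. We may assume that $H$ is $3$-partite and that every face in $\partial H$ has degree $\Omega(n^\alpha)$. Join two faces if their union is an edge of $H$. A M\"obius strip corresponds to an odd cycle in this auxiliary graph, provided that the cycle does not reuse vertices of $H$.

The auxiliary graph is far from bipartite, since the three faces of any edge form a triangle. Its dense subgraphs need not share this property. For example, the faces containing a fixed vertex induce a bipartite graph. Homomorphism counting gives no control over where its cycles lie, so they could all lie in such bipartite pieces.

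One can keep the triangles by passing to a subhypergraph of $H$ that is an expander. However, one can only guarantee that a set of faces of density $\gamma$ grows by a factor of roughly $\gamma^{-\Theta(\alpha)}$ in one step. Halving $\log(1/\gamma)$ then takes about $1/\alpha$ steps, and this has to be done about $\log(1/\alpha)$ times. We therefore do not pass to a smaller structure at all, and prove the following instead (see Lemma~\ref{lem:walks} for the precise form).

\begin{lemma}[Informal]\label{lem:informal}
Almost every short simplicial path in $H$ with disjoint ends can be replaced by a path of length $O(1/\alpha)$ that has the same ends and the same parity, and avoids any given small set of other vertices.
\end{lemma}

To prove this, regard the short paths that cannot be replaced as the edges of a new graph, and attach to each one a set of vertices that blocks its replacement. If these paths were a positive proportion of all short paths, homomorphism counting would give a cycle of them in which each avoids the blocking sets of the others. The rest of that cycle would then replace any one of its members, a contradiction.

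Lemma~\ref{lem:informal} preserves parity, so it does not produce an odd cycle directly. Its strength is that it applies to almost every path, and hence to several dependent paths at once. Pick a random edge of $H$, and from its three faces grow random paths of lengths $a_1,a_2,a_3$, ending in faces $g_1,g_2,g_3$. The route from $g_i$ to $g_j$ through the central edge is a random path of length $a_i+a_j+1$. The three routes overlap heavily, but their total length $2(a_1+a_2+a_3)+3$ is odd. By the union bound, all three can be replaced, one after another, by paths that meet only in their ends. The result is a M\"obius strip with $O(1/\alpha)$ vertices.

\section{Counting closed walks}\label{sec:counting}

The vertices and edges of our auxiliary graphs stand for small subsets of a ground set.

\begin{defn}[Labelled graphs and proper paths]
An \emph{$s$-labelled graph} is a finite bipartite multigraph with the following data. Every vertex $x$ carries a set, also denoted by $x$. Every edge $e$ with ends $x,y$ carries a set $S(e)$, its \emph{support}, such that
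\[
x\cap y=\emptyset,\qquad x\cup y\subseteq S(e),\qquad |S(e)|\le s.
\]
A walk $x_0,e_1,x_1,\dots,e_j,x_j$ is a \emph{proper path} if $S(e_i)\cap S(e_{i+1})=x_i$ for $1\le i<j$ and the supports of non-consecutive edges are disjoint. It \emph{avoids} a set $W$ if all its supports are disjoint from $W$.
\end{defn}

The next lemma is a variant of Janzer's lemma on conflict-free cycles~\cite{Janzer}, with weights of the kind used by Kim, Lee, Liu and Tran~\cite{KLLT}. We give the proof in full, since we need a version in which nothing is assumed about how the sets $W(e)$ are distributed.

\begin{lemma}\label{lem:cycle}
Let $k\ge2$. Let $\Gamma$ be a non-empty $s$-labelled graph on $M$ vertices, none of them isolated, with positive edge weights $\mu(e)$. Let $\mu(x)$ be the total weight of the edges at $x$. Suppose that for every vertex $x$ and every element $u\notin x$, the edges $e$ at $x$ with $u\in S(e)$ have total weight at most $\eta\mu(x)$. For each edge $e$, let $W(e)$ be a set of at most $m$ elements, disjoint from both ends of $e$. If
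\[
16k^3(s+m)\,\eta\,M^{1/k}<1,
\]
then for some edge $e$ there is a proper path of length $2k-1$ that joins the ends of $e$ and avoids $W(e)$.
\end{lemma}

\begin{proof}
For an edge $e$ with ends $x,y$, put $a(e)=\mu(e)/\sqrt{\mu(x)\mu(y)}$. Let $A$ be the symmetric matrix in which $A(x,y)$ is the sum of $a(e)$ over the edges between $x$ and $y$. The \emph{value} of a walk is the product of $a(e)$ over its edges. The closed walks of length $2j$ have total value $t_j=\tr A^{2j}$. The vector $(\sqrt{\mu(x)})_x$ is an eigenvector of $A$ with eigenvalue $1$, so $t_k\ge1$. H\"older's inequality, applied to the eigenvalues, gives
\begin{equation}\label{eq:holder}
t_{k-1}\le M^{1/k}t_k^{1-1/k}\le M^{1/k}t_k.
\end{equation}

Put $T(e)=S(e)\cup W(e)$. Say that a closed walk $x_0,e_1,x_1,\dots,e_{2k},x_{2k}=x_0$ \emph{clashes} if $S(e_{k+1})\setminus x_k$ meets $T(e_1)\cup\dots\cup T(e_k)$. Let $B$ be the total value of the closed walks that clash.

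Consider a vertex $z$ and an edge $e$ directed from $x$ to $y$. Let $g(z,e)$ be the total value of those walks of length $k$ from $z$ to $x$ that contain an edge $e'$ for which $T(e')$ meets $S(e)\setminus x$. Summing over all $z$ and all directed edges, we have
\[
B=\sum_{z,e}g(z,e)\,a(e)\,A^{k-1}(y,z).
\]
Clearly $g(z,e)\le A^k(z,x)$. The sets $T(e')$ along a walk of length $k$ contain at most $k(s+m)$ elements in total. The hypothesis on $\eta$ therefore gives, for all $z$ and $x$,
\[
\sum_{e\text{ from }x}\frac{\mu(e)}{\mu(x)}\,g(z,e)\le k(s+m)\eta\,A^k(z,x).
\]
By the Cauchy--Schwarz inequality,
\[
B^2\le\Big(\sum_{z,e}\frac{\mu(e)}{\mu(x)}g(z,e)^2\Big)\Big(\sum_{z,e}\frac{\mu(e)}{\mu(y)}A^{k-1}(y,z)^2\Big)\le k(s+m)\eta\,t_k\cdot t_{k-1}.
\]
Together with~\eqref{eq:holder}, this shows that $4kB<t_k$.

The $4k$ operations of rotating and possibly reversing a closed walk are value-preserving bijections. Hence there is a closed walk none of whose $4k$ images clashes. For this walk, with indices modulo $2k$,
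\begin{equation}\label{eq:noclash}
\big(S(e_{i+j})\setminus x_{i+j-1}\big)\cap T(e_i)=\emptyset\qquad\text{for all $i$ and all }1\le j\le k.
\end{equation}
Taking $j=1$ shows that $S(e_{i+1})$ meets $S(e_i)$ exactly in $x_i$ and is disjoint from $W(e_i)$. For $2\le j\le k$ we have $x_{i+j-1}\subseteq S(e_{i+j-1})\setminus x_{i+j-2}$. So~\eqref{eq:noclash} for $j-1$ and $j$ shows that $S(e_{i+j})$ is disjoint from $T(e_i)$. The same statements hold in the reverse direction, and any two positions are at cyclic distance at most $k$. Thus $e_2,\dots,e_{2k}$ is a proper path that joins the ends of $e_1$ and avoids $W(e_1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with a standard reduction.

\begin{claim}\label{claim:degree}
Every non-empty $r$-graph $H$ has a non-empty $r$-partite subgraph $H'$ in which every face of $\partial H'$ has degree at least $d=e(H)/(2r^r|\partial H|)$.
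\end{claim}

\begin{proof}
A random partition gives an $r$-partite subgraph with at least $e(H)/r^r$ edges. While some face has positive degree less than $d$, delete all edges containing it. Each face is treated at most once, so at most $d|\partial H|=e(H)/(2r^r)$ edges are deleted.
\end{proof}

\subsection{Finding an almost-spanning set of linked edges}\label{sec:mainlemma}

We state the main lemma abstractly, because we will use it both for hypergraphs and for coloured graphs.

\begin{defn}[Systems]
An \emph{$(N,s,\delta)$-system} is a finite probability space, with all outcomes of positive probability, together with random sets $X,Y\subseteq S$ such that:
\begin{itemize}
\item[(i)] $|S|\le s$, and each of $X$ and $Y$ takes at most $N$ values;
\item[(ii)] $\mathbb P(u\in S\mid X=x)\le\delta$ for every value $x$ of $X$ and every $u\notin x$, and the same holds for $Y$.
\end{itemize}
Some of the outcomes are designated \emph{admissible}, and these must satisfy $X\cap Y=\emptyset$.
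\end{defn}

A system defines an $s$-labelled graph $\Gamma_0$. It has a left vertex for each value of $X$ and a right vertex for each value of $Y$. Each admissible outcome $\omega$ is an edge from $X(\omega)$ to $Y(\omega)$ with support $S(\omega)$, and its weight is its probability.

\begin{defn}[Linked edges]
An edge of $\Gamma_0$ with ends $x,y$ is \emph{$(k,m)$-linked} if for every set $W$ of at most $m$ elements outside $x\cup y$, there is a proper path of length $2k-1$ in $\Gamma_0$ that joins $x$ to $y$ and avoids $W$.
\end{defn}

\begin{lemma}[Main lemma]\label{lem:main}
Let $k\ge2$ and $\delta>0$. In any $(N,s,\delta)$-system, the edges of $\Gamma_0$ that are not $(k,m)$-linked have total weight at most
\[
\varepsilon=50k^3(s+m)\,\delta N^{1/k}.
\]
\end{lemma}

\begin{proof}
Suppose that their weight exceeds $\varepsilon$. For each such edge $e$, fix a set $W(e)$ witnessing that it is not linked. Put $\pi(x)=\mathbb P(X=x)$ for a left vertex and $\pi(x)=\mathbb P(Y=x)$ for a right vertex, so that $\sum_x\pi(x)=2$.

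Start with the graph of edges that are not linked. Repeatedly delete a vertex $x$ whose remaining edges have total weight at most $\varepsilon\pi(x)/2$. At most $\varepsilon$ weight is lost, so we are left with a non-empty graph $\Gamma$ in which $\mu(x)>\varepsilon\pi(x)/2$ for every vertex $x$.

If $u\notin x$, then by (ii) the edges at $x$ whose support contains $u$ have weight at most $\delta\pi(x)\le\eta\mu(x)$, where $\eta=2\delta/\varepsilon$. The graph $\Gamma$ has at most $2N$ vertices, and
\[
16k^3(s+m)\,\eta\,(2N)^{1/k}\le\frac{32\sqrt2}{50}<1.
\]
By Lemma~\ref{lem:cycle}, the ends of some edge $e$ of $\Gamma$ are joined by a proper path of length $2k-1$ avoiding $W(e)$. This contradicts the choice of $W(e)$.
\end{proof}

\subsection{Replacing almost every short path}

Throughout this subsection, $H$ is a non-empty $r$-partite $r$-graph with $|\partial H|\le N$ in which every face of $\partial H$ has degree at least $d$.

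A \emph{word} of length $b\ge1$ is a sequence $w=(i_0,\dots,i_b)$ of elements of $[r]$ in which consecutive terms are different. It is \emph{complete} if every element of $[r]$ occurs in it. A \emph{$w$-walk} is a sequence of edges $e_1,\dots,e_b$ such that $e_j$ and $e_{j+1}$ agree outside $V_{i_j}$ for $1\le j<b$. Its faces are $f_0=e_1\setminus V_{i_0}$ and $f_j=e_j\setminus V_{i_j}$ for $1\le j\le b$. Thus $f_j$ has type $i_j$, and $e_j=f_{j-1}\cup f_j$.

A $w$-walk is \emph{non-degenerate} if it spans $b+r-1$ vertices, that is, if $f_0,\dots,f_b$ is a simplicial path. In a simplicial path, a vertex that has been exchanged never returns. Hence a non-degenerate walk with a complete word has disjoint ends.

In the \emph{random $w$-walk}, $e_1$ is a uniformly random edge, and each $e_{j+1}$ is chosen uniformly among the edges containing $f_j$. A given $w$-walk has probability
\begin{equation}\label{eq:law}
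\frac1{e(H)}\prod_{j=1}^{b-1}\frac1{d(f_j)}.
\end{equation}
This expression is unchanged by reversal, so reversing a random walk gives the random walk of the reversed word. Each step preserves the uniform distribution on edges, so every segment of a random walk is again a random walk.

Let $w^{(k)}$ be the word of length $(2k-1)b$ obtained by reading $w$ forwards, then backwards, then forwards and so on, $2k-1$ times in all. Each letter at which the direction changes is written only once.

\begin{defn}[Replaceable walks]
Let $w$ be complete. A $w$-walk is \emph{$(k,m)$-replaceable} if it is non-degenerate and the following holds for every set $W$ of at most $m$ vertices outside its ends. There is a non-degenerate $w^{(k)}$-walk with the same ends that contains no vertex of $W$ and has no edge meeting both ends.
\end{defn}

\begin{lemma}\label{lem:walks}
Let $w$ be a complete word of length $b$, and let $k\ge2$. The random $w$-walk fails to be $(k,m)$-replaceable with probability at most
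\[
60k^3\,b\,(b+r+m)\,N^{1/k}/d.
\]
\end{lemma}

\begin{proof}
Let $X=f_0$ and $Y=f_b$, and let $S$ be the vertex set of the walk. Call the non-degenerate walks admissible. Given $f_0$, the walk adds $b$ vertices one at a time, and each is chosen uniformly from at least $d$ possibilities. So a fixed vertex outside $f_0$ lies in $S$ with conditional probability at most $b/d$. By reversibility the same is true given $f_b$. We therefore have an $(N,b+r,b/d)$-system.

The same description shows that the walk is degenerate with probability at most $b(b+r)/d$. By Lemma~\ref{lem:main}, it is non-degenerate but not $(k,m)$-linked with probability at most $50k^3(b+r+m)bN^{1/k}/d$.

It remains to check that a linked walk is replaceable. A proper path of length $2k-1$ in $\Gamma_0$ consists of non-degenerate $w$-walks, traversed alternately forwards and backwards. Consecutive ones meet only in their common end, and the others are disjoint. Their concatenation is therefore a non-degenerate $w^{(k)}$-walk. Only the first piece meets $f_0$ and only the last meets $f_b$, so no edge meets both.
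\end{proof}

\subsection{Constructing a simplicial cycle of prescribed length}

The following observation relates parity to topology. It goes back to~\cite{KPTZ}.

\begin{claim}\label{claim:parity}
A $3$-partite simplicial cycle is a cylinder if its length is even, and a M\"obius strip if its length is odd.
\end{claim}

\begin{proof}
Each of the three paths is a triangulated disc with its two ends on the boundary. The discs are glued cyclically along these ends, so their union is a cylinder or a M\"obius strip. Orient every triangle according to the order $V_1,V_2,V_3$. Two consecutive triangles then induce the same direction on their common side. In a coherent orientation, exactly one of any two consecutive triangles must therefore be reversed. This is possible if and only if the length is even.
\end{proof}

We now prove Theorem~\ref{thm:main} with $C=2000r^{r+1}$. Let $N=|\partial H|$. By Claim~\ref{claim:degree}, we may replace $H$ by a non-empty $r$-partite subgraph in which every face of positive degree has degree at least
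\[
d=1000\,r\ell^4N^{36r/\ell}.
\]

A \emph{leg} of length $a$ from a face $f$ of type $i$ is the random $(i,i+1,\dots,i+a)$-walk conditioned on $f_0=f$, with letters taken modulo $r$. We grow three conditionally independent legs, in a way that depends on the parity of $\ell$.
\begin{itemize}
\item If $\ell$ is odd, choose a uniformly random edge $e$. Grow legs of lengths $r-1$, $r-1$ and $r$ from its faces of types $1$, $2$ and $3$.
\item If $\ell$ is even, choose a uniformly random edge and let $f$ be its face of type $1$. Grow legs of lengths $r-1$, $r$ and $r$, all from $f$.
\end{itemize}
Let $g_1,g_2,g_3$ be the far ends of the legs, with indices modulo $3$. Let $Q_i$ be the walk from $g_i$ to $g_{i+1}$ that goes back along leg $i$, through $e$ if $\ell$ is odd, and out along leg $i+1$. Write $w_i$ for its word and $b_i$ for its length.

The word $w_i$ is complete, because the word of each leg is complete. Moreover, $Q_i$ is distributed as the random $w_i$-walk. For odd $\ell$, multiplying the probabilities of the choices gives exactly~\eqref{eq:law}. For even $\ell$, the face $f$ is chosen with probability $d(f)/e(H)$, and the first edge of each of the two legs contributes a factor $1/d(f)$. So we again obtain~\eqref{eq:law}.

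Each $b_i$ equals $2r-1$ or $2r$, and both values occur. The sum $\beta=b_1+b_2+b_3$ is $6r-1$ if $\ell$ is odd and $6r-2$ if $\ell$ is even. In particular, $\beta\equiv\ell\pmod 2$.

\begin{claim}\label{claim:length}
There are integers $k_1,k_2,k_3$, depending only on $r$ and $\ell$, such that
\[
\sum_{i=1}^3(2k_i-1)b_i=\ell\qquad\text{and}\qquad\max\{2,\ell/(36r)\}\le k_i\le\ell.
\]
\end{claim}

\begin{proof}
Let $k=\lfloor\ell/(24r)\rfloor$. Since $\ell\ge16r^2\ge48r$, we have $k\ge2$ and $k\ge\ell/(36r)$. The integer $(\ell+\beta)/2-k\beta$ is at least $\ell/4\ge4r^2$. It is therefore a non-negative integer combination of the coprime numbers $2r-1$ and $2r$. Write it as $\sum_ic_ib_i$ with integers $c_i\ge0$, and take $k_i=k+c_i$. Then $\sum_i(2k_i-1)b_i=\ell$, which also implies $k_i\le\ell$.
\end{proof}

By Lemma~\ref{lem:walks}, the walk $Q_i$ fails to be $(k_i,\ell)$-replaceable with probability at most
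\[
60\ell^3\cdot2r\cdot2\ell\cdot N^{36r/\ell}/d<1/3.
\]
Fix an outcome in which all three walks are replaceable. In particular, $g_1,g_2,g_3$ are pairwise disjoint. Now choose replacements in turn:
\begin{itemize}
\item replace $Q_1$ by a path $P_1$ avoiding $g_3$;
\item replace $Q_2$ by a path $P_2$ avoiding $V(P_1)\setminus g_2$;
\item replace $Q_3$ by a path $P_3$ avoiding $(V(P_1)\cup V(P_2))\setminus(g_3\cup g_1)$.
\end{itemize}
Each avoided set has at most $\ell$ vertices and is disjoint from the ends of the walk being replaced. The union $P_1\cup P_2\cup P_3$ is a simplicial cycle, and its length is $\ell$ by Claim~\ref{claim:length}.

The isomorphism type of this cycle is determined by the three words $w_i^{(k_i)}$, which depend only on $r$ and $\ell$. We take it as $S^r_\ell$. The last assertion of Theorem~\ref{thm:main} follows from Claim~\ref{claim:parity}. \qed

\section{Surfaces and rainbow subdivisions}\label{sec:further}

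\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We start with the lower bound. Suppose that a triangulation of $\Sigma$ has $v$ vertices, $p$ triangles and $v_\partial\le v$ boundary sides. It has $(3p+v_\partial)/2$ sides in total, so
\[
\chi(\Sigma)=v-\frac p2-\frac{v_\partial}2\ge\frac{v-p}2.
\]
Hence $v\le p+2-2h$. Take a random $3$-graph of density $q=24n^{\alpha-1}$, which has $(4+o(1))n^{2+\alpha}$ edges in expectation. If $p\le2h/\alpha$, the expected number of copies of the triangulation is at most $n^vq^p=O(n^{2-2h+\alpha p})=O(n^2)$. There are boundedly many such triangulations. Deleting one edge from each copy gives the required $3$-graph.

For the upper bound we use the classification of surfaces. The surface $\Sigma$ is a boundary connected sum of cylinders, M\"obius strips and tori with one hole. It is therefore obtained from a disc by attaching $h$ bands along $2h$ disjoint boundary arcs, called \emph{feet}. The feet come in consecutive groups of two kinds. A group of two feet carries one band, twisted or untwisted. A group of four feet carries two untwisted bands, joining the first foot to the third and the second to the fourth.

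By Claim~\ref{claim:degree}, we may assume that $H$ is $3$-partite and that every face of $\partial H$ has degree $\Omega(n^\alpha)$. Let $k=\lceil3/\alpha\rceil\le4/\alpha$ and $m=\lceil300h/\alpha\rceil$. As $|\partial H|^{1/k}\le n^{2\alpha/3}$, Lemma~\ref{lem:walks} shows that the random walk of any fixed complete word is $(k,m)$-replaceable with probability $1-o(1)$.

Let $D$ be the random walk with edges $e_j=\{v_j,v_{j+1},v_{j+2}\}$ for $1\le j\le8h-3$, where $v_j\in V_j$. When its vertices are distinct, $D$ is a disc. Put $s_j=\{v_j,v_{j+2}\}$. The faces $s_1,s_5,\dots,s_{8h-3}$ are then pairwise disjoint and lie in this order on the boundary of $D$. We use them as the feet, and assign one or two walks to each band.
\begin{itemize}
\item An untwisted band has feet $s_j$ and $s_{j'}$ with $j'\in\{j+4,j+8\}$. We assign to it the walk $e_j,\dots,e_{j'}$ from $s_j$ to $s_{j'}$, which has length $b\in\{5,9\}$.
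\item A twisted band has feet $s_j$ and $s_{j+4}$. We grow a leg of length $2$ from $s_{j+2}$. Its far end $g$ consists of its two new vertices. We assign to the band the walks from $s_j$ to $g$ and from $s_{j+4}$ to $g$ that follow $D$ to $e_{j+2}$ and then follow the leg. Both have length $5$.
\end{itemize}
By~\eqref{eq:law} and the remarks after it, each assigned walk is the random walk of a complete word. So with probability $1-o(1)$, all assigned walks are $(k,m)$-replaceable, and the vertices of $D$ and of the faces $g$ are all distinct. Fix such an outcome.

Replace the assigned walks one at a time. Each replacement is required to avoid $D$, the faces $g$ and the earlier replacements, except for its own ends. Each band then receives at most $10(2k-1)$ triangles. Together with $D$, this gives at most $8h+10h(2k-1)\le80h/\alpha$ triangles. In particular, we never have to avoid more than $m$ vertices.

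For each band, the one or two replacement paths form a triangulated disc. No triangle of this disc meets both feet, so the disc intersects $D$ exactly in its two feet. The discs of different bands are disjoint.

Finally, a band and the part of $D$ between its feet form a simplicial cycle. For a band meant to be untwisted, its length is $(2k-1)b+b$, which is even. For a band meant to be twisted, its length is $10(2k-1)+5$, which is odd. By Claim~\ref{claim:parity}, each band is attached with the intended twist. So $D$ and the bands form a triangulation of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Pass to a subgraph with minimum degree at least $d=Cn^{8/L}$. Choose a vertex $z$ with probability proportional to its degree, and let $x,y$ be independent uniformly random neighbours of $z$. Put $X=\{x\}$ and $Y=\{y\}$, and let $S$ consist of $x,y,z$ and the colours of $xz$ and $zy$. Call an outcome admissible if $x\ne y$. In that case the two colours are different.

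Given $x$, the sequence $x,z,y$ is a simple random walk. As the colouring is proper, any colour and any vertex other than $x$ lies in $S$ with conditional probability at most $2/d$. The same holds given $y$, so this is an $(n,5,2/d)$-system. A proper path of length $2k-1$ in its graph $\Gamma_0$ gives a rainbow path of length $4k-2$.

If $L\equiv2\pmod4$, write $L=4k-2$ and put $k'=k$. Otherwise, write $L=(4k-2)+(4k'-2)$ with $|k-k'|\le1$. In both cases $k,k'\ge\max\{2,L/8\}$. Let $m=2t^2L$.

Choose $z$ as above, together with independent random neighbours $v_i$ for $i\in[t]$ and $g_{ij}$ for $1\le i<j\le t$. Any two of these neighbours form with $z$ a random outcome of our system. If $C$ is large enough, Lemma~\ref{lem:main} and the union bound show that, with positive probability, all these outcomes are admissible, $(k,m)$-linked and $(k',m)$-linked.

We now join each pair $v_i,v_j$ by a rainbow path of length $L$. If $L\equiv2\pmod4$ we do so directly, and otherwise by two paths meeting at $g_{ij}$. Each new path is required to avoid all colours used so far, and all vertices chosen or used so far other than its own ends. These are at most $m$ elements, so this is possible. The union of the paths is the required subdivision.
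\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that the extremal number of simplicial cycles of length $\ell$ is $n^{r-1+\Theta(1/\ell)}$. The main step is Lemma~\ref{lem:main}, which turns the existence of one even cycle into a statement about almost every edge. Any bounded configuration of typical short paths can then be pulled apart, and it keeps its parity. This should be useful whenever an auxiliary graph has many degenerate odd cycles and one needs a non-degenerate one.

Our method does not answer Conlon's question for tight cycles. A replacement path runs through its word alternately forwards and backwards, whereas a tight cycle in an $r$-partite $r$-graph visits the parts in one fixed cyclic order.

\begin{problem}[Conlon]
For each $r\ge3$, is there a constant $c$ such that the $r$-uniform tight cycle of length $\ell$ has extremal number $O(n^{r-1+c/\ell})$ for all $\ell>r$ divisible by $r$?
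\end{problem}

It would also be interesting to find the dependence on $r$ in Theorem~\ref{thm:main}. Our bounds place the coefficient of $1/\ell$ in the exponent of $\ex(n,\mathcal S^r_\ell)$ between $r-1$ and $36r^2$. The extra factor of $r$ arises because each edge of the auxiliary graph uses $\Theta(r)$ edges of the hypergraph.

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BMS} D. Brada\v{c}, A. Methuku and B. Sudakov, The extremal number of cycles with all diagonals, arXiv:2308.16163.

\bibitem{BES} W.~G. Brown, P. Erd\H{o}s and V.~T. S\'os, On the existence of triangulated spheres in 3-graphs, and related problems, \emph{Period. Math. Hungar.} 3 (1973).

\bibitem{Janzer} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023).

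\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012).

\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly edge-colored graphs, \emph{Combinatorica} 44 (2024).

\bibitem{KPTZ} A. Kupavskii, A. Polyanskii, I. Tomon and D. Zakharov, The extremal number of surfaces, arXiv:2010.07191.

\bibitem{Letzter} S. Letzter, Hypergraphs with no tight cycles, \emph{Proc. Amer. Math. Soc.} 151 (2023).

\bibitem{MPS} D. Mubayi, O. Pikhurko and B. Sudakov, Hypergraph Tur\'an problem: some open questions, AIM workshop problem list, 2011.

\bibitem{Sankar} M. Sankar, The Tur\'an number of surfaces, arXiv:2210.11041.

\bibitem{ST} B. Sudakov and I. Tomon, The extremal number of tight cycles, \emph{Int. Math. Res. Not.} (2022).

\bibitem{Tomon} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Advances in Combinatorics} (2024).

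\end{thebibliography}

\end{document}
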